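\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,latexsym,amsfonts}

\title{Finding expander minors in graphs without small separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{propos}{Proposition}
\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}{Corollary}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\maketitle

\begin{abstract}
We prove a separator theorem in which the excluded minors are the expanders. There is an absolute constant $\gamma_0>0$ such that, for all $3\le d\le m$, every graph on $n$ vertices has treewidth $O\big(\sqrt{nm(d+\sqrt{\log m})}\,\big)$ or has a minor with at least $m$ vertices, maximum degree at most $d$ and edge expansion at least $\gamma_0d$. The bound is tight for $d\ge\sqrt{\log m}$, and the term $\sqrt{\log m}$ cannot be lowered.

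We also show that every $n$-vertex graph of linear treewidth and average degree $\Delta$ contains a subdivision of a subcubic $\gamma_0$-expander on $\Omega(n/\min\{\log\Delta,\sqrt{\log n}\})$ vertices, and that this is best possible. Applications are given to separators, to treewidth sparsifiers and to locally sparse graphs.
\end{abstract}

\section{Introduction and main result}\label{sec-intro}
This paper addresses the following question: how large an expander of a given degree must a graph without small separators contain as a minor?

Krivelevich \cite{Kri18} proved that a bounded degree graph contains an induced expander on linearly many vertices whenever it is locally sparse, meaning that its small subsets are less dense than the whole graph. He also pointed to the square grid, with its small separators, as a graph containing no such expander. In a qualitative sense separators are the only obstruction, since a graph without sublinear separators contains a vertex expander of linear size (see \cite{Kri19}). However, this expander inherits the degrees of the host, and its expansion deteriorates as the separators get smaller. Most applications need small degrees and constant expansion at the same time. We find expanders with both properties, and show what they cost.

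We begin with the definitions.

\begin{defin}\label{def-exp}
A graph $F=(V,E)$ with $|V|\ge 2$ is a {\em $(d,\gamma)$-expander} if its maximum degree is at most $d$, and $e_F(W,V\setminus W)\ge\gamma d|W|$ for all $W\subset V$ with $|W|\le|V|/2$.
\end{defin}

In such a graph every set $W$ as above has at least $\gamma|W|$ external neighbors, so $F$ is a $\gamma$-expander in the sense of \cite{Kri18}. A set $S$ is a {\em separator} of an $n$-vertex graph $G$ if the remaining vertices can be split into two sets of size at most $2n/3$ with no edge between them. Every graph $G$ has a separator of size at most $\tw(G)+1$, where $\tw(G)$ is its treewidth. We state our results in terms of treewidth, which makes them slightly stronger.

Here is the main result.

\begin{thm}\label{thm1}
There are absolute constants $\gamma_0,C>0$ such that the following holds for all integers $3\le d\le m$. If a graph $G$ on $n$ vertices satisfies
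$$
\tw(G)\ge C\sqrt{nm\left(d+\sqrt{\log m}\right)}\,,
$$
then $G$ has a minor which is a $(d,\gamma_0)$-expander on at least $m$ vertices.
\end{thm}

For $d\ge\sqrt{\log m}$ the bound is $O(\sqrt{nmd})$. Graphs on surfaces show that this is optimal for all $n\ge md$; see Section \ref{sec-sharp}. The case of most interest for expander theory is the opposite one, where $d=3$ and the treewidth is linear. Here we determine the answer for every density of the host graph.

\begin{thm}\label{thm2}
For every $\gamma>0$ there is $c>0$ with the following property. Every graph on $n$ vertices with treewidth at least $\gamma n$ and average degree at most $\Delta$, where $\Delta\ge2$, contains a subdivision of a $(3,\gamma_0)$-expander on at least
$$
\frac{cn}{\min\{\log\Delta,\sqrt{\log n}\}}
$$
vertices.
\end{thm}

Note that $\gamma_0$ depends on neither $\gamma$ nor $\Delta$. Thus every bounded degree expander, however weak, contains a subdivided subcubic expander of universal quality on linearly many vertices. If we allow a larger constant degree, the expansion can be made as strong as we wish (Proposition \ref{prop-strong}). Both terms in the denominator are needed, as the next theorem shows.

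\begin{thm}\label{thm3}
Let $r\ge2$ and $s\ge r^2$ be integers, and let $n=2^s$. There is a graph $G$ on $n$ vertices, with average degree at most $8^{r+1}$ and treewidth at least $n/8$, such that:
\begin{enumerate}
\item every minor of $G$ which is a $(d,\gamma)$-expander, for any $d$ and $\gamma$, has at most $800n/(\gamma r)$ vertices;
\item every subgraph of $G$ of maximum degree $d\ge 1$ has treewidth at most $401dn/r$.
\end{enumerate}
\end{thm}

Taking $r$ of order $\min\{\log\Delta,\sqrt{\log n}\}$ shows that Theorem \ref{thm2} is tight up to the constant $c$. Taking $r=\lfloor\sqrt s\rfloor$ shows that the term $\sqrt{\log m}$ in Theorem \ref{thm1} cannot be replaced by a function of smaller order.

We now compare these statements with earlier work. Separator theorems usually exclude one prescribed minor. Extending the theorem of Lipton and Tarjan \cite{LT79}, Alon, Seymour and Thomas \cite{AST90} proved that $K_h$-minor-free graphs have separators of size $O(h^{3/2}\sqrt n)$, and conjectured that $O(h\sqrt n)$ is the truth. The conjecture was proved very recently by Lin \cite{Lin26} and by Conroy, Le and Spalding-Jamieson \cite{CLS26}. For $d=\Theta(m)$ their theorem is stronger than Theorem \ref{thm1}, as it gives a complete minor. For smaller $d$ it still requires separators of order $m\sqrt n$.

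For sparse minors, the best previous bound that we know of comes from the method of Plotkin, Rao and Smith \cite{PRS94}, as developed by Krivelevich and Nenadov \cite[Section 8]{Kri19}; see also \cite{KR96,CN19}. It embeds any prescribed graph with at most $e$ vertices and edges, unless $G$ has a separator of size $O(\sqrt{ne\log n})$. In the setting of Theorem \ref{thm2} this gives an expander on $\Omega(n/\log n)$ vertices. A counting argument shows that $n/\log n$ is the limit for embedding all prescribed subcubic graphs in a bounded degree host. We get past this limit by letting the host determine which expander is embedded.

Chekuri and Chuzhoy \cite{CC15} proved that every graph of treewidth $k$ has a subcubic subgraph of treewidth $k/\log^{O(1)}k$. By Theorem \ref{thm3}, a loss of order $\sqrt{\log k}$ is unavoidable in their theorem. By Theorem \ref{thm2}, this is exactly the worst-case loss among graphs with $O(k)$ vertices.

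One range remains open. For $d=3$ and large $n$, the treewidth needed in Theorem \ref{thm1} is at least of order $\sqrt{nm}$, which leaves a gap of $(\log m)^{1/4}$. It is natural to guess that the answer is $\Theta(\sqrt{nm}+m\sqrt{\log m})$. Also, our proof does not give a polynomial time algorithm.

Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec-main}. Section \ref{sec-sharp} contains the constructions showing their sharpness. In Section \ref{sec-appl} we derive a separator theorem from Euler's inequality alone, revisit locally sparse graphs, and amplify the expansion.

\medskip

\noindent{\bf Notation.} Logarithms are natural, $[M]=\{1,\ldots,M\}$, $z^+=\max\{z,0\}$ and $z^-=\max\{-z,0\}$. The number of edges of $F$ between disjoint sets $W,W'$ is $e_F(W,W')$. A graph on $w$ vertices is {\em $\epsilon$-joined} if it has an edge between every two disjoint sets of at least $\epsilon w$ vertices each. We write {\em joined} for $\frac1{100}$-joined. Constants are not optimized.

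\section{Proof of the main result}\label{sec-main}
In outline, the argument runs as follows. We first set aside $\Theta(m)$ disjoint trees, called hubs, which are well linked through the rest of the graph. Then we add $\Theta(m)$ small connected sets, one at a time, each touching $\Theta(d)$ hubs. Every balanced bipartition of the hubs carries a weight, which drops whenever a new set has many neighbors on both of its sides. The main point is that a connected set of the right size can always reduce the total weight by a constant factor. As there are only $2^{O(m)}$ bipartitions, after $O(m)$ rounds all of them are crossed by many edges.

Building an expander in response to a sequence of cuts is the idea of the cut-matching game of Khandekar, Rao and Vazirani \cite{KRV09}, which is used in \cite{CC15}. Our weights are in the style of the Erd\H os--Selfridge potential \cite{ES73}.

We need two facts about joined graphs, and both come from the following lemma.

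\begin{lemma}\label{lem-spread}
Let $J$ be a joined graph. Let $\Phi_0,\ldots,\Phi_R$ be random real functions on $V(J)$ that always satisfy $\Phi_{j+1}(x)\ge\Phi_j(y)$ when $x,y$ are equal or adjacent. Let $x,y$ be uniformly random vertices, independent of each other and of the functions. If $\tau>0$ and $\Pr[\,|\Phi_j(x)-\Phi_j(y)|\ge\tau\,]\ge\frac1{10}$ for all $j$, then
$$
\tau R\le 2000\,\E\left[\Phi_R(x)^++\Phi_0(x)^-\right].
$$
\end{lemma}

\noindent{\bf Proof.} Put $q=\lceil|V(J)|/100\rceil$. Let $l_j$ and $u_j$ be the $q$-th smallest and the $q$-th largest values of $\Phi_j$, counted with multiplicity, so that $l_j\le u_j$. We have $u_j\le l_{j+1}$. Indeed, otherwise the sets $\{\Phi_j\ge u_j\}$ and $\{\Phi_{j+1}\le l_{j+1}\}$, each of size at least $q$, would be disjoint and have no edge between them. Therefore $\sum_{j=0}^R(u_j-l_j)\le u_R-l_0$.

At most $2/100$ of the vertices have their value of $\Phi_j$ outside $[l_j,u_j]$. Hence $\Pr[u_j-l_j\ge\tau]\ge 0.1-0.04$, and so $\E[u_R-l_0]\ge0.06\,\tau R$. On the other hand, Markov's inequality over the vertices gives $\E u_R\le100\,\E\Phi_R(x)^+$ and $\E[-l_0]\le100\,\E\Phi_0(x)^-$. \hfill$\Box$

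\bigskip

The first fact provides short walks that see many colors. It plays the role that connected hitting sets play in \cite{KN21,Lin26}.

\begin{lemma}\label{lem-colors}
Let $t\ge1$ be an integer, and let the vertices of a joined graph $J$ be colored so that each color class has at most $|V(J)|/(4t)$ vertices. Then some walk in $J$ with at most $2000t$ steps visits at least $t$ colors.
\end{lemma}

\noindent{\bf Proof.} Suppose not, and let $R=2000t$. Mark each color independently with probability $1/2$. For $j\le R$, let $\Phi_j(x)$ be the largest number of marked colors visited by a walk from $x$ with at most $j$ steps. These functions are monotone as required in Lemma \ref{lem-spread}, and $0\le\Phi_j\le t-1$.

Fix $j$ and a vertex $y$. Call a color {\em pivotal} if switching its mark changes $\Phi_j(y)$. A marked pivotal color lies on every optimal walk from $y$, so there are fewer than $t$ such colors. Whether a color is pivotal does not depend on its own mark, so the expected number of pivotal colors is less than $2t$. Hence the color of a random vertex $x$ is pivotal with probability at most $1/2$.

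Switching the mark of the color of $x$ always changes $\Phi_j(x)$. So if this color is not pivotal, then $\Phi_j(x)\ne\Phi_j(y)$ for at least one of the two values of its mark. Thus $\Pr[\,|\Phi_j(x)-\Phi_j(y)|\ge1\,]\ge1/4$. Lemma \ref{lem-spread} now gives $R\le2000(t-1)$, a contradiction. \hfill$\Box$

\bigskip

The second fact is a version of the structure theorem of Arora, Rao and Vazirani \cite{ARV09}. The idea of tracking Gaussian maxima over growing balls comes from its known proofs; see \cite{Lee05,NRS05,Rot16}. We give a proof because we need a form involving convex hulls. It uses two standard facts \cite{BLM13}: an $\ell$-Lipschitz function of a standard Gaussian vector has variance at most $\ell^2$, and the maximum of $K$ centered Gaussian variables, each of variance at most 1, has expectation at most $\sqrt{2\log K}$. Set
$$
\beta=10^{-5},\qquad C_0=10^6\,.
$$

\begin{lemma}\label{lem-far}
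Let $J$ be a joined graph. Assign to its vertices Euclidean vectors $v_x$ of norm at most 1, whose average has squared norm at most $1/2$. Let $K\ge2$, and let $R\ge C_0\sqrt{\log K}$ be an integer. Suppose that for every $x$ the vectors $v_y$ with $\mathrm{dist}_J(x,y)\le R$ lie in the convex hull of at most $K$ vectors of norm at most 1. Then there are vertices $x,y$, possibly equal, with $\mathrm{dist}_J(x,y)\le R$ and $\langle v_x,v_y\rangle\le1-\beta$.
\end{lemma}

\noindent{\bf Proof.} Suppose not. Then $\|v_x\|^2>1-\beta$ for all $x$, and $\|v_x-v_y\|^2<2\beta$ whenever $\mathrm{dist}_J(x,y)\le R$. For independent random vertices $x,y$ we get $\E\|v_x-v_y\|^2\ge2(1-\beta)-1\ge0.9$. Since $\|v_x-v_y\|^2\le4$, it follows that
\begin{equation}\label{eq-apart}
\Pr\left[\,\|v_x-v_y\|\ge 1/2\,\right]\ge0.16\,.
\end{equation}

Let $\zeta$ be a standard Gaussian vector. For $j\le R$ define
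$$
\Phi_j(x)=\max\{\langle v_y,\zeta\rangle:\ \mathrm{dist}_J(x,y)\le j\}\,.
$$
These functions are monotone as required in Lemma \ref{lem-spread}. The difference $\Phi_j(x)-\langle v_x,\zeta\rangle$ is a $\sqrt{2\beta}$-Lipschitz function of $\zeta$, so its variance is at most $2\beta$. For fixed $x,y$ we can therefore write
$$
\Phi_j(x)-\Phi_j(y)=\langle v_x-v_y,\zeta\rangle+\theta+\xi\,,
$$
where $\theta$ is a constant and $\E\xi^2\le8\beta$.

Put $\tau=1/20$, and suppose $\|v_x-v_y\|\ge1/2$. Then $\langle v_x-v_y,\zeta\rangle$ has density at most $0.8$, so $|\langle v_x-v_y,\zeta\rangle+\theta|\le2\tau$ with probability at most $0.16$. Also $\Pr[|\xi|\ge\tau]\le8\beta/\tau^2<0.04$. Thus $|\Phi_j(x)-\Phi_j(y)|\ge\tau$ with probability at least $0.8$, and by (\ref{eq-apart}) Lemma \ref{lem-spread} applies. The convex hull assumption gives $\E\Phi_R(x)^+\le\sqrt{2\log(K+1)}$, and clearly $\E\Phi_0(x)^-\le1$. We obtain
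$$
R\le4\cdot10^4\left(\sqrt{2\log(K+1)}+1\right)<C_0\sqrt{\log K}\,,
$$
a contradiction. \hfill$\Box$

\bigskip

The hubs come from the following result of Diestel, Jensen, Gorbunov and Thomassen. In their terminology, it asserts the existence of a $q$-mesh of order $q$.

\begin{lemma}[\cite{DJGT99}]\label{lem-mesh}
Let $q\ge 1$ be an integer. If $\tw(G)\ge2q-1$, then $G$ contains a tree $T$ of maximum degree at most 3, and a set $X$ of $q$ vertices of degree at most 2 in $T$, with the following property. Any two disjoint sets $Y,Z\subset X$ of equal size are connected by $|Y|$ disjoint paths of $G$ having no inner vertex in $T$.
\end{lemma}

We prove a statement that contains both Theorem \ref{thm1} and Theorem \ref{thm2}.

\begin{thm}\label{thm-gen}
There are absolute constants $\gamma_0,C_1>0$ such that the following holds for all integers $3\le d\le m$. Let $G$ have $n$ vertices, treewidth $k\ge1$ and maximum degree at most $\Delta$, where $\Delta\ge2$. If
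\begin{equation}\label{eq-cond}
k^2\ge C_1nm\left(d+\min\left\{\sqrt{\log m},\ \frac nk\log\Delta\right\}\right),
\end{equation}
then $G$ has a minor which is a $(d,\gamma_0)$-expander on at least $m$ vertices.
\end{thm}

\noindent{\bf Proof.} We use the absolute constants
$$
\delta=10^{-4},\qquad a=16/\beta,\qquad D=2a/\delta,\qquad\kappa=1/(a+1)\,,
$$
and the parameters
$$
t=\max\{1,\lfloor d/D\rfloor\},\quad M=40m,\quad b=\left\lfloor\frac k{6M}\right\rfloor,\quad N=Mb,\quad L=\frac n{\delta N}\,,
$$
$$
R=\left\lceil\min\left\{C_0\sqrt{\log M},\ 2C_0^2L\log\Delta\right\}\right\rceil.
$$
Since $n>k$, condition (\ref{eq-cond}) gives $k\ge C_1m$. So for large $C_1$ we have $b\ge1$ and $k/12\le N\le k/6$. In particular $1\le L\le12n/(\delta k)$. Using (\ref{eq-cond}) again, for large $C_1$ we get
\begin{equation}\label{eq-budget}
6000\,aM(t+R)L\le\delta N\,.
\end{equation}
Note also that $t\le M/40$.

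\medskip

\noindent{\bf Hubs, ports and relays.} Apply Lemma \ref{lem-mesh} with $q=3N$, and root $T$ at a leaf. Cut off a minimal rooted subtree containing at least $b$ vertices of $X$. As every vertex has at most two children, this subtree contains fewer than $2b$ vertices of $X$. Repeating $M$ times, we obtain disjoint subtrees $A_1,\ldots,A_M$, the {\em hubs}. In each hub choose $b$ vertices of $X$ and call them its {\em ports}. At least $N$ vertices of $X$ lie outside the hubs. Choose $N$ of them and call them {\em relays}.

Given a set $U\subset V(G)$, call a path {\em free} if it avoids $U$, has at most $L$ vertices, and has no inner vertex in $T$. In a family of disjoint paths, at most $n/L=\delta N$ paths have more than $L$ vertices. Hence:
\begin{equation}\label{eq-free}
\parbox{0.84\textwidth}{if $|U|\le\delta N$, then any two disjoint sets $Y,Z\subset X$ of equal size are connected by at least $|Y|-2\delta N$ disjoint free paths.}
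\end{equation}

Let $\Sigma$ be the set of all $\sigma\in\{-1,1\}^M$ in which each sign occurs at least $M/4$ times. For $\Gamma\subset[M]$ put
$$
\cut_\sigma(\Gamma)=\min\big\{\,|\{i\in\Gamma:\sigma_i=1\}|,\ |\{i\in\Gamma:\sigma_i=-1\}|\,\big\}\,.
$$
The next lemma carries out one round of the construction.

\begin{lemma}\label{lem-step}
Let $U\subset V(G)$ and $I\subset[M]$ satisfy $|U|\le\delta N$ and $|I|\le\delta M$, and let $\mu$ be a probability distribution on $\Sigma$. Then there are a connected set $B\subset V(G)$ and a set $\Gamma\subset[M]\setminus I$ such that:
\begin{enumerate}
\item $B$ is disjoint from $U$ and from the hubs, and $|B|\le5000(t+R)L$;
\item $|\Gamma|\le2t$, and for each $i\in\Gamma$ some port of $A_i$ outside $U$ has a neighbor in $B$;
\item $\E_{\sigma\sim\mu}\,\cut_\sigma(\Gamma)\ge\beta t/4$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} By (\ref{eq-free}) there are at least $(1-2\delta)N$ disjoint free paths from relays to ports. At most $\delta N$ of them end in hubs indexed by $I$, and we discard these. Let $Q$ be the set of relays on the remaining paths, so $|Q|\ge(1-3\delta)N$. For $x\in Q$, let $P_x$ be its path, and give $x$ the color $c(x)=i$ if $P_x$ ends in $A_i$. Every color class has at most $b$ elements.

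Define a graph $J$ on $Q$ in which two relays are adjacent if a free path connects them. If $Q'\subset Q$ and $|Q'|\ge N/10$, then $|Q'|/100>2\delta N$, so $J[Q']$ is joined by (\ref{eq-free}). Moreover $b=N/M\le|Q'|/(4t)$. By Lemma \ref{lem-colors}, $Q'$ contains a {\em group}, by which we mean $t$ relays of distinct colors lying on a walk in $J$ with at most $2000t$ steps. Choose disjoint groups greedily until fewer than $N/10$ elements of $Q$ remain; their walks are allowed to intersect. The union $W$ of the groups has $|W|\ge0.89N$.

For a relay $x$ in a group $S$, define $v_x\in L^2(\mu)$ by
$$
v_x(\sigma)=\frac1t\sum_{z\in S}\sigma_{c(z)}\,.
$$
Then $\|v_x\|\le1$. Give each port the sign of its hub. For $\sigma\in\Sigma$ the signs of all $N$ ports sum to at most $N/2$ in absolute value, and the paths $P_z$ with $z\in W$ end in distinct ports. Therefore
$$
\left|\frac1{|W|}\sum_{x\in W}v_x(\sigma)\right|=\left|\frac1{|W|}\sum_{z\in W}\sigma_{c(z)}\right|\le\frac{0.5+0.11}{0.89}<\frac1{\sqrt2}\,.
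$$
All the vectors $v_x$ lie in the convex hull of the $M$ unit vectors $\sigma\mapsto\sigma_i$. Also, a ball of radius $R$ in $J$ lies in a ball of radius $RL$ in $G$, and so has at most $\Delta^{2RL}$ vertices. By the choice of $R$, Lemma \ref{lem-far} applies to $J[W]$ with $K=M$ or with $K=\Delta^{2RL}$. It gives $x,y\in W$ at distance at most $R$ in $J$ with $\langle v_x,v_y\rangle\le1-\beta$.

Let $S$ and $S'$ be the groups of $x$ and $y$, and let $\Gamma=c(S\cup S')$. Take the walks of these two groups and a shortest $x$--$y$ path in $J$, and replace each of their edges by a free path. Then add, for each $z\in S\cup S'$, the path $P_z$ without its port. The resulting vertex set $B$ is connected and has the first two properties.

For the third, fix $\sigma$, and let $p$ and $p'$ be the fractions of relays $z$ with $\sigma_{c(z)}=1$ in $S$ and in $S'$. The colors within a group are distinct, so
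$$
\cut_\sigma(\Gamma)\ge\frac t2\min\{p+p',\,2-p-p'\}\ge\frac t2\big(p(1-p')+p'(1-p)\big)=\frac t4\big(1-v_x(\sigma)v_y(\sigma)\big)\,.
$$
Averaging over $\mu$ proves the lemma. \hfill$\Box$

\medskip

\noindent{\bf The process.} We choose pairs $(B_\ell,\Gamma_\ell)$ for $\ell=1,\ldots,aM$. After $\ell\ge0$ rounds, define the weight of $\sigma\in\Sigma$ by
$$
w_\ell(\sigma)=\exp\Big(-\frac1t\sum_{j\le\ell}\cut_\sigma(\Gamma_j)\Big)\,.
$$
In round $\ell+1$ we apply Lemma \ref{lem-step} with $\mu$ proportional to $w_\ell$. We take $I$ to be the set of indices lying in at least $Dt$ of the sets $\Gamma_1,\ldots,\Gamma_\ell$. We take $U$ to consist of $B_1,\ldots,B_\ell$ and of the {\em used} ports, where each round uses one port for every $i\in\Gamma$, as supplied by property 2. Then $|U|\le\delta N$ by (\ref{eq-budget}), and $|I|\le2t\cdot aM/(Dt)=\delta M$, so the lemma does apply.

We have $\cut_\sigma(\Gamma_{\ell+1})\le t$, and $e^{-z}\le1-z/2$ for $0\le z\le1$. So by property 3 each round multiplies the total weight by at most $1-\beta/8$. At the end the total weight is at most $2^Me^{-2M}<e^{-M}$, and hence
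\begin{equation}\label{eq-allcuts}
\sum_{\ell=1}^{aM}\cut_\sigma(\Gamma_\ell)\ge tM\qquad\mbox{for every }\sigma\in\Sigma\,.
\end{equation}

Let $F_0$ be the bipartite graph whose vertices are the hubs and the sets $B_\ell$, with $B_\ell$ adjacent to $A_i$ when $i\in\Gamma_\ell$. It is a minor of $G$ with $(a+1)M$ vertices and maximum degree at most $Dt$. Consider a bipartition of $V(F_0)$ with at least $M/4$ hubs on each side, and let $\sigma\in\Sigma$ record the sides of the hubs. On whichever side $B_\ell$ lies, it has at least $\cut_\sigma(\Gamma_\ell)$ crossing edges. By (\ref{eq-allcuts}), the bipartition has at least $tM$ crossing edges.

\medskip

\noindent{\bf Extracting the expander.} Start with $S=V(F_0)$. As long as $S$ has a partition $S_1\cup S_2$ with $e_{F_0}(S_1,S_2)<\kappa t\min\{|S_1|,|S_2|\}$, replace $S$ by a part containing at least half of its hubs. Charging each cut to the discarded part, we see that at all times fewer than $\kappa t|V(F_0)|=tM$ edges leave $S$. If the number of hubs in $S$ ever dropped to $3M/4$ or below, then at the first such moment it would be at least $3M/8$, contradicting the previous paragraph. So the final graph $F=F_0[S]$ has more than $3M/4\ge m$ vertices, and
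\begin{equation}\label{eq-F}
e_F(W,S\setminus W)\ge\kappa t|W|\qquad\mbox{for all $W\subset S$ with $|W|\le|S|/2$}\,.
\end{equation}
If $d\ge D$, then $d/2\le Dt\le d$. In this case $F$ is a $(d,\kappa/(2D))$-expander, and we are done.

It remains to treat $d<D$. Now $t=1$, so the vertices $B_\ell$ have degree at most 2 in $F$. The edges of $F$ at a hub correspond to at most $D$ distinct used ports. Replace each hub of $F$ by its minimal subtree containing these ports, and suppress the other vertices of degree 2 in this subtree. Contract each set $B_\ell$ of $F$ to a vertex, and attach each edge of $F$ to its port. Since ports have degree at most 2 in $T$, the result is a minor $F'$ of $G$ of maximum degree at most 3. Its vertex set is partitioned into connected parts of size at most $2D$, and contracting the parts gives $F$.

Let $(W_1,W_2)$ be a bipartition of $V(F')$ with $f$ crossing edges, and let $S_i$ be the set of parts contained in $W_i$. At most $f$ parts meet both sides, so at most $(D+1)f$ edges of $F$ leave $S_1$. By (\ref{eq-F}), $\min\{|S_1|,|S_2|\}\le(D+1)f/\kappa$. Hence
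$$
\min\{|W_1|,|W_2|\}\le2D\left(\frac{D+1}\kappa+1\right)f\,.
$$
As $3\le d<D$, the graph $F'$ is a $(d,\gamma_0)$-expander for a suitable absolute constant $\gamma_0\le 1/3$. This proves Theorem \ref{thm-gen}. \hfill$\Box$

\bigskip

Theorem \ref{thm1} is the case $\Delta=n$ of Theorem \ref{thm-gen}.

\medskip

\noindent{\bf Proof of Theorem \ref{thm2}.} Put $\rho=\min\{\log\Delta,\sqrt{\log n}\}$ and $m=\lceil cn/\rho\rceil$. If $m\le2$, a single edge is the required expander, so assume $m\ge3$. Delete all vertices of degree larger than $2\Delta/\gamma$. There are at most $\gamma n/2$ of them, so the remaining graph has treewidth at least $\gamma n/2$. For this graph the minimum in (\ref{eq-cond}) is at most
$$
\min\left\{\sqrt{\log n},\ \frac2\gamma\log\frac{2\Delta}\gamma\right\}=O_\gamma(\rho)\,.
$$
Thus (\ref{eq-cond}) holds with $d=3$ when $c=c(\gamma)$ is small enough. Finally, a graph that has a subcubic graph as a minor also contains a subdivision of it. \hfill$\Box$

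\section{Random graphs on the cube, and sharpness}\label{sec-sharp}
The graph in Theorem \ref{thm3} is a sparse random sample of the noisy cube. The cube is known to separate vertex cuts from their relaxations. Feige, Hajiaghayi and Lee \cite{FHL08} used it to exhibit an integrality gap of order $\sqrt{\log n}$ for vertex separators, and a related loss of $\log\Delta$ appears in the work of Kwok, Lau and Tung \cite{KLT22}.

We need an inequality of Mossel, O'Donnell, Regev, Steif and Sudakov \cite{MORSS06}. Let $x$ be uniform in $\{0,1\}^s$, and obtain $y$ by flipping each coordinate of $x$ independently with probability $1/r\le1/2$. Then any two sets $A,B\subset\{0,1\}^s$ of density at least $\epsilon$ satisfy
\begin{equation}\label{eq-rev}
\Pr[x\in A,\ y\in B]\ge\epsilon^r\,.
\end{equation}
(The usual form of the bound is $\epsilon^{2/(1-\varrho)}$, where $\varrho=1-2/r$ is the correlation.)

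\medskip

\noindent{\bf Proof of Theorem \ref{thm3}.} Sample $4\cdot8^rn$ independent pairs $(x,y)$ as above. Let $G$ be the graph on $\{0,1\}^s$ whose edges are the sampled pairs with $0<\|x-y\|_1\le8s/r$. Its average degree is at most $8^{r+1}$. Since $s/r\ge r$, Chernoff's bound gives
$$
\Pr\left[\,\|x-y\|_1>8s/r\,\right]\le(e/8)^{8s/r}\le16^{-r}\le8^{-r}/2\,.
$$
By (\ref{eq-rev}), two given disjoint sets of size at least $n/8$ have no edge between them with probability at most $(1-8^{-r}/2)^{4\cdot8^rn}\le e^{-2n}$. There are at most $3^n$ such pairs of sets, so we can fix an outcome $G$ that is $\frac18$-joined. Every separator of $G$ then has more than $n/3-n/8$ vertices. As $n\ge16$, this gives $\tw(G)\ge n/8$.

Let $W\subset\{0,1\}^s$ have $|W|\ge\sqrt n$. Call a coordinate {\em balanced for $W$} if it takes each of its two values on at least $|W|/20$ points of $W$. A uniform point of $W$ has entropy at least $s/2$ bits, and an unbalanced coordinate has entropy less than $0.3$ bits. By subadditivity of entropy, at least $s/5$ coordinates are balanced. Note also that $\sqrt n\le n/r$.

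For the first assertion, let $F$ be a $(d,\gamma)$-expander with $m$ vertices, realized as a minor with branch sets $V_1,\ldots,V_m$. Since $\gamma\le1$, we may assume $m\ge\sqrt n$. Pick $x_i\in V_i$ for each $i$. For $ij\in E(F)$ there is an $x_i$--$x_j$ path inside $V_i\cup V_j$, so
$$
\sum_{ij\in E(F)}\|x_i-x_j\|_1\le\frac{8s}r\sum_{ij\in E(F)}\big(|V_i|+|V_j|\big)\le\frac{8sdn}r\,.
$$
Each coordinate that is balanced for $\{x_1,\ldots,x_m\}$ contributes at least $\gamma dm/20$ to the left-hand side. Hence $\gamma dms/100\le8sdn/r$, that is, $m\le800n/(\gamma r)$.

For the second assertion, let $H\subset G$ have maximum degree $d$. We show by induction on $|W|$ that $\tw(H[W])\le\sqrt n+400d|W|/r$. This is clear when $|W|<\sqrt n$. Otherwise, $H[W]$ has at most $d|W|/2$ edges, and each is cut by at most $8s/r$ coordinates. So some balanced coordinate cuts at most $20d|W|/r$ edges. After one endpoint of each such edge is deleted, all components have at most $0.95|W|$ vertices. Therefore
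$$
\tw(H[W])\le\sqrt n+\frac{380d|W|}r+\frac{20d|W|}r\,,
$$
which completes the induction and the proof. \hfill$\Box$

\bigskip

We next explain why the term $\sqrt{nmd}$ in Theorem \ref{thm1} is necessary. Gilbert, Hutchinson and Tarjan \cite{GHT84} proved that $n$-vertex graphs of genus $g\ge1$ have separators of size $O(\sqrt{gn})$, and that this bound is best possible up to a constant factor. For large $m$, a $(d,\gamma_0)$-expander on at least $m$ vertices has genus $\Omega(md)$. When $d\ge12/\gamma_0$ this follows from Euler's formula, because the minimum degree is at least $\gamma_0d$. For smaller $d$ it follows from the separator bound just quoted. Genus does not increase under taking minors. So for $n\ge md$, the extremal graphs of \cite{GHT84}, with $g$ a small multiple of $md$, have treewidth $\Omega(\sqrt{nmd})$ and no such minor.

\section{Applications}\label{sec-appl}

\noindent{\bf Separators from Euler's inequality.} Theorem \ref{thm1} shows that the separator theorems of \cite{LT79,GHT84} need no topology. The edge count supplied by Euler's formula already implies them, with the optimal dependence on the genus.

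\begin{corol}\label{cor-euler}
Let $a\ge1$ and $g\ge0$. If every minor $H$ of an $n$-vertex graph $G$ satisfies $|E(H)|\le a|V(H)|+g$, then $\tw(G)=O\big((a+\sqrt g)\sqrt n\big)$.
\end{corol}

\noindent{\bf Proof.} Put $d=\lceil4a/\gamma_0+\sqrt{\log(g+2)}\,\rceil$ and $m=\max\{d,\lfloor4g/(\gamma_0d)\rfloor+1\}$. A $(d,\gamma_0)$-expander on $m'\ge m$ vertices has at least
$$
\frac{\gamma_0dm'}2\ge am'+\frac{\gamma_0dm}4>am'+g
$$
edges, so it is not a minor of $G$. We have $\sqrt{\log m}=O(d)$ and $md=O(a^2+g)$, and Theorem \ref{thm1} gives the bound. \hfill$\Box$

\bigskip

\noindent{\bf Locally sparse graphs.} Let $c_1>c_2>1$ and $0<\alpha<1$. Following \cite{Kri18}, call an $n$-vertex graph a {\em $(c_1,c_2,\alpha)$-graph} if it has at least $c_1n$ edges, while each nonempty set $W$ of at most $\alpha n$ vertices spans fewer than $c_2|W|$ edges. The main theorem of \cite{Kri18} assumes bounded degrees, and gives an induced expander whose expansion depends on all the parameters. For topological minors we need no degree assumption, and the expansion is absolute.

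\begin{corol}\label{cor-sparse}
For all $c_1>c_2>1$ and $0<\alpha<1$ there is $c>0$ such that every $(c_1,c_2,\alpha)$-graph on $n$ vertices contains a subdivision of a $(3,\gamma_0)$-expander on at least $cn$ vertices.
\end{corol}

\noindent{\bf Proof.} Delete edges until exactly $\lceil c_1n\rceil$ remain, and let $k$ be the treewidth of the resulting graph $G$. Root an optimal tree decomposition, and repeatedly remove a lowest bag that has more than $\alpha n/2$ vertices at or below it, discarding these vertices. This gives a set $S$ of at most $2(k+1)/\alpha$ vertices such that all components of $G-S$ have at most $\alpha n/2$ vertices. Merge the components into at most $5/\alpha$ sets $W_i$ of size at most $\alpha n/2$.

If $|S|\le\alpha n/2$, then the sets $W_i\cup S$ have at most $\alpha n$ vertices each and cover all edges, so $c_1n\le c_2n+5c_2|S|/\alpha$. Hence $|S|=\Omega(n)$ in any case, and so $k=\Omega(n)$. Now apply Theorem \ref{thm2}. \hfill$\Box$

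\bigskip

It is shown in \cite{Kri18} that a locally sparse subgraph of linear size appears with high probability in $G(n,(1+\epsilon)/n)$, and that Maker can build one in the Maker--Breaker game on $K_n$ with bias at most $(1-\epsilon)n/2$. Corollary \ref{cor-sparse} applies in both settings.

\medskip

\noindent{\bf Stronger expansion.} A second run of the process gives minors that are $\epsilon$-joined for any fixed $\epsilon$. A minor of a minor is a minor, so the proposition below can be combined with Theorem \ref{thm1} for $d=3$, or with Theorem \ref{thm2}, at the cost of a constant factor in the order.

\begin{propos}\label{prop-strong}
For every $0<\epsilon<1/2$ there are $c,D>0$ such that every sufficiently large $(3,\gamma_0)$-expander on $n$ vertices has an $\epsilon$-joined minor of maximum degree at most $D$ on at least $cn$ vertices.
\end{propos}

\noindent{\bf Proof.} The graph has no sublinear separators, so its treewidth $k$ is at least $c_0n$ for an absolute constant $c_0>0$. Set
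$$
\delta=\frac\epsilon6,\quad L=\frac{12}{\delta c_0},\quad p=\frac{\epsilon}{2\cdot3^L},\quad b=\left\lceil\frac{3L}{p\delta}\right\rceil,\quad D=\left\lceil\frac6{p\delta}\right\rceil,
$$
and let $M=\lfloor k/(6b)\rfloor$ and $N=Mb$. Choose hubs and ports as in Section \ref{sec-main}. Since $N\ge k/12$, we have $n/L\le\delta N$, so (\ref{eq-free}) holds.

We choose free paths between ports one at a time. Let $U$ be the set of vertices on the paths chosen so far, and let $I$ be the set of hubs in which $D$ of these paths end. During the first $3M/p$ rounds we have $|U|\le\delta N$ and $|I|\le\delta M$. Call a pair of disjoint sets $S,S'$ of at least $\epsilon M$ hubs each {\em open} if no chosen path connects them.

By (\ref{eq-free}), each open pair has at least $(\epsilon-3\delta)N=\epsilon N/2$ free paths from ports of $S\setminus I$ to ports of $S'\setminus I$. In total, at most $3^LN$ paths with at most $L$ vertices start at a port. Hence one free path, with ends in two different hubs outside $I$, connects at least a $p$-fraction of the open pairs, and we choose it. There are at most $3^M$ pairs initially, so none is open after $\lceil2M/p\rceil$ rounds. Contracting the hubs to vertices and the paths to edges gives the required minor, with $M\ge c_0n/(12b)$ vertices. \hfill$\Box$

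\end{document}
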